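\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Initial forms and successive minima of line bundles}
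\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ambro and Ito which bounds the volume of a line bundle,
from both sides, by the product of its successive minima at a very general point. Each bound comes
from a count of monomials in the local ring of the point. The proof works in any characteristic.
\end{abstract}

\maketitle


\section*{Introduction}


Minkowski's second theorem determines the volume of a symmetric convex body from its successive minima,
up to a factor which depends only on the dimension. Ambro and Ito~\cite{AI} found a counterpart of this
statement for line bundles. The purpose of this paper is to prove their theorem by elementary local algebra.

Consider a Cartier divisor $L$ on a proper variety $X$ of dimension $d$, and a closed point $x\in X$.
For $t\ge 0$, let $B_t\subseteq X$ be the set of points where all sections $s\in \Gamma(nL)$ with $n\ge 1$ and
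$\ord_x(s)>nt$ vanish. These sets grow with $t$, and the {\em successive minima} record when their dimension at $x$ jumps:
$$
\epsilon_i(L,x)=\inf\{t\ge 0;\ \codim_x B_t<i\}\qquad (1\le i\le d).
$$
Their values at a very general point are written $\epsilon_i(L)$. For $L$ ample, the last minimum is the
Seshadri constant. The volume of $L$ is $\vol(L)=\limsup_n d!\,h^0(nL)/n^d$.

\begin{thm}[Ambro--Ito]\label{main}
For every Cartier divisor $L$ on a proper complex variety of dimension $d$,
$$
\prod_{i=1}^d\epsilon_i(L)\le \vol(L)\le d!\cdot \prod_{i=1}^d\epsilon_i(L).
$$
\end{thm}

The upper bound is deduced in~\cite{AI} from a finer estimate, in terms of the polytope
$$
\square(t_1,\ldots,t_d)=\{\alpha\in \R^d_{\ge 0};\ \alpha_i+\cdots+\alpha_d\le t_i \text{ for } 1\le i\le d\}.
$$
Ballaÿ~\cite{Bal} later used that estimate to bound Seshadri constants from below.
We recover it as well, and we drop the assumption on the characteristic. Call a smooth point $x$ {\em ordinary} for $L$
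if each of the numbers $h^0(\cI_x^p(nL))$ is as small as it can be at a smooth point. Very general points are ordinary.

\begin{thm}\label{fine}
Let $X$ be a proper variety of dimension $d$ over an algebraically closed field of any characteristic, let $L$ be a
Cartier divisor on $X$, and let $x$ be an ordinary point for $L$. Set $\epsilon_i=\epsilon_i(L,x)$ and
$\square=\square(\epsilon_1,\ldots,\epsilon_d)$. Then $h^0(nL)\le |\Z^d\cap n\square|$ for all $n\ge 1$, and
$$
\prod_{i=1}^d\epsilon_i\le \vol(L)\le d!\cdot\vol(\square)\le d!\cdot \prod_{i=1}^d\epsilon_i.
$$
\end{thm}

Here is the argument for the upper bound. Choose local coordinates at $x$ so that $z_i,\ldots,z_d$ are algebraically
independent on the tangent cone of $B_{\epsilon_i}$. A section of $nL$ whose initial form involves only these variables cannot
vanish on $B_{\epsilon_i}$, so its order is at most $n\epsilon_i$. Now take any section, and let $z^\alpha$ be the
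lexicographically largest monomial of its initial form. Differentiating away $z_1^{\alpha_1}\cdots z_{i-1}^{\alpha_{i-1}}$
leaves a form in $z_i,\ldots,z_d$ alone. Since $x$ is ordinary, this is again the initial form of a section.
Hence $\alpha_i+\cdots+\alpha_d\le n\epsilon_i$, and it remains to count the exponents $\alpha$.
For the lower bound, we write down enough linearly independent sections, using monomials in a system of parameters.

The proof of the upper bound in~\cite{AI} extends a method of Nakamaye~\cite{Nak} for surfaces. It studies the
components of the base loci in a family, in order to apply the multiplicity estimate of Ein, K\"uchle and
Lazarsfeld~\cite{EKL} along them. It then passes to the exceptional divisor over $x$, and concludes by an inequality for
symbolic powers of ideals in projective space, proved by a double induction. The lower bound is proved there
with a blow-up of a residual base scheme, the Zariski--Fujita theorem on isolated base points, and
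intersection multiplicities. None of these steps is needed here. We keep from~\cite{AI} the polytope $\square$, and the choice of sections
in Step 1 of Proposition~\ref{low}.

The work closest to our upper bound is that of Fulger and Lozovanu~\cite[Theorem 1.4]{FL}. For a big class on a normal complex
projective variety, they differentiate jets of sections to show that the generic infinitesimal Newton--Okounkov body,
suitably straightened, is Borel-fixed at a very general point. They identify its widths with an infinitesimal variant of the
successive minima. Since these do not exceed the minima of~\cite{AI}, the upper bound follows in their setting. Thus the idea of
combining differentiation with lexicographic exponents is already in~\cite{FL}. Their theory goes through partial jet separation,
the methods of generic initial ideals, and a B\'ezout argument, and it says more about the body than we do. What is new here is
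the direct passage from an exponent to the base locus $B_{\epsilon_i}$, by a single derivative in coordinates adapted to
the tangent cones.

The fact that initial forms at a general point can be differentiated is classical. In projective differential geometry it
is Cartan's theorem on fundamental forms (see~\cite{GH}, \cite[Section 4.2]{Lan}, \cite[Theorem 3.2]{MP}), and Izumi~\cite[Theorem 4.5]{Izu}
gives a version for spaces of holomorphic functions. We include a proof, in which the section is moved along with the point, as in~\cite{EKL}.
The counting of sections by their leading exponents goes back to Okounkov~\cite{Oko} (see also~\cite{LM}).

The paper is organized as follows. Section 1 collects notation and standard facts. Section 2 contains the lemma on derivatives of
initial forms. In Section 3 we prove the two bounds. No result of~\cite{AI} or~\cite{FL} is used in the proof of Theorem~\ref{fine}.


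\section{Preliminary}


We work over an algebraically closed field $k$. Varieties are reduced and irreducible, and points are closed.
We fix a proper variety $X$ of dimension $d\ge 1$ and a Cartier divisor $L$ on $X$, and write $\Gamma(nL)=H^0(X,\cO_X(nL))$.


\subsection{Initial forms}

Let $x\in X$ be a smooth point, with local ring $(\cO_x,\fm)$ and local coordinates $z_1,\ldots,z_d\in \fm$.
After trivializing $L$ near $x$, a non-zero section $s\in \Gamma(nL)$ becomes a power series in $k[[z_1,\ldots,z_d]]$.
Its non-zero homogeneous part of lowest degree is the {\em initial form} of $s$. It has degree $\ord_x(s)$, and we view it as
an element of $\gr_\fm\cO_x=k[z_1,\ldots,z_d]$.

The divided derivatives $D^\beta P$ of a polynomial $P\in k[z_1,\ldots,z_d]$ are defined by
$$
P(z+u)=\sum_{\beta\in \N^d}D^\beta P(z)\, u^\beta.
$$
In characteristic zero, $D^\beta=\partial^\beta/\beta!$.


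\subsection{Growth of sections}

The following standard estimates ensure that the minima and the volume are finite.

\begin{lem}\label{gr}
\begin{itemize}
\item[a)] There is a constant $c$ such that $\ord_x(s)\le cn$ for all $x\in X$, $n\ge 1$ and $0\ne s\in \Gamma(nL)$.
\item[b)] If $\cG$ is a coherent sheaf on $X$ with $\dim\Supp\cG\le e$, then $h^0(\cG(nL))=O(n^e)$.
\end{itemize}
\end{lem}

\begin{proof}
a) By Chow's lemma, take $\mu\colon X'\to X$ birational, with $X'$ projective, and take $H$ very ample on $X'$.
Then $d-1$ general members of $|H|$ through a point over $x$ cut out a curve, and $\mu^*s$ vanishes identically on none of its components.
Taking degrees on this curve gives $\ord_x(s)\le n(\mu^*L\cdot H^{d-1})$.

b) By a), $\Gamma(nL)$ injects into the space of jets of order $\lfloor cn\rfloor$ at a smooth point. So $h^0(nL)=O(n^d)$, and likewise
$h^0(Z,nL|_Z)=O(n^{\dim Z})$ for every subvariety $Z\subseteq X$. The claim follows, because $\cG$ has a finite filtration whose
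quotients are ideal sheaves on subvarieties of $\Supp\cG$~\cite[Tag 01YF]{St}.
\end{proof}


\subsection{Base loci}

Fix $x\in X$, and define $B_t$ and $\epsilon_i=\epsilon_i(L,x)$ as in the Introduction. Here $\dim_xB_t=d-\codim_xB_t$ is the
largest dimension of a component of $B_t$ through $x$. We have $x\in B_t$ for all $t\ge 0$, and $B_t=X$ for $t\gg 0$.
Therefore $+\infty>\epsilon_1\ge \cdots\ge \epsilon_d\ge 0$.

\begin{lem}\label{bs}
\begin{itemize}
\item[a)] Given $t\ge 0$, the set $B_t$ is the common zero locus of the vector space $\{s\in \Gamma(qL);\ \ord_x(s)>qt\}$, for all sufficiently divisible $q$.
\item[b)] $\dim_x B_{\epsilon_i}\ge d-i+1$.
\end{itemize}
\end{lem}

\begin{proof}
Since $X$ is Noetherian, $B_t$ is cut out by finitely many of the sections in its definition. Raising them to suitable powers gives a).
The same sections satisfy the required strict inequality for $t'$ slightly larger than $t$, so $B_{t'}=B_t$ for such $t'$.
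Hence the infimum defining $\epsilon_i$ is attained, which is b).
\end{proof}


\section{Initial forms at ordinary points}


Let $U\subseteq X$ be the smooth locus, and $\Delta\subset U\times U$ the diagonal. For $n,p\ge 1$, the sheaf of jets
$$
\cJ={\rm pr}_{1*}\big({\rm pr}_2^*\cO_U(nL)\otimes \cO_{U\times U}/\cI_\Delta^p\big)
$$
is a vector bundle on $U$, whose fiber at $y$ is $\cO_X(nL)\otimes \cO_X/\cI_y^p$. Taylor expansion is a map of vector bundles
$$
\tau_{n,p}\colon \cO_U\otimes_k\Gamma(nL)\to \cJ,
$$
and the kernel of the induced map on the fibers at $y$ is $\Gamma(\cI_y^p(nL))$.

\begin{defn}
A point $x\in U$ is {\em ordinary} for $L$ if every $\tau_{n,p}$ attains its maximal rank at $x$.
\end{defn}

This agrees with the description in the Introduction. Each pair $(n,p)$ imposes a dense open condition, so very general points
are ordinary. The case $p=1$ shows that if $\Gamma(nL)\ne 0$, then some section of $nL$ is non-zero at a given ordinary point.
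Note that the definition involves no coordinates. We may therefore choose them after the point.

\begin{lem}[Cartan]\label{der}
Let $x$ be an ordinary point, with any local coordinates $z_1,\ldots,z_d$. If $P$ is the initial form of a section of $nL$, then so is
every non-zero derivative $D^\beta P$.
\end{lem}

\begin{proof}
Let $P$ be the initial form of $s$, and $p=\deg P$. We may assume $p\ge 1$. Near $x$, the map $\tau_{n,p}$ has constant rank, so its kernel
is a subbundle with fiber $\Gamma(\cI_x^p(nL))$ at $x$. Extend $s$ to a local section $F\in \cO_x\otimes_k\Gamma(nL)$ of this subbundle.

Expand $F$ at $(x,x)\in U\times U$, writing $u$ for the coordinates on the first factor and $z$ for those on the second. We get
$$
F=\sum_{\beta\in \N^d}u^\beta s_\beta(z),\qquad s_\beta\in \Gamma(nL),\quad s_0=s.
$$
The condition $\tau_{n,p}(F)=0$ means that $F$ lies in the ideal $(z_1-u_1,\ldots,z_d-u_d)^p$. So there is a form $Q$ of degree $p$ with
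$$
F=Q(z-u)+(\text{terms of total degree}>p).
$$
Setting $u=0$ gives $Q=P$. Comparing the coefficients of $u^\beta$, we find that
$s_\beta=(-1)^{|\beta|}D^\beta P$ up to terms of degree $>p-|\beta|$.
\end{proof}


\section{Bounds for the volume}


In this section $x$ is an ordinary point for $L$, and $\epsilon_i=\epsilon_i(L,x)$.


\subsection{The lower bound}

We use one fact from commutative algebra. If $f_1,\ldots,f_d$ is a system of parameters of a regular local ring $A$, and
$I=(f_1,\ldots,f_d)$, then each $I^r/I^{r+1}$ is a free $A/I$-module, with basis the monomials $f^\alpha$ of degree
$|\alpha|=r$~\cite[Theorems 16.2, 17.4, 17.8]{Mat}.

\begin{prop}\label{low}
$\prod_{i=1}^d\epsilon_i\le \vol(L)$.
\end{prop}

\begin{proof}
We may assume $\epsilon_d>0$. Fix real numbers $0<t_i<\epsilon_i$, so that $\codim_xB_{t_i}\ge i$.

Step 1: {\em A system of parameters.} Take $q$ as in Lemma~\ref{bs} a), for all the $t_i$ at once. Choose successively
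$s_1,\ldots,s_d\in \Gamma(qL)$, with $p_i:=\ord_x(s_i)>qt_i$, such that $s_i$ vanishes identically on no component
through $x$ of $\{s_1=\cdots=s_{i-1}=0\}$. This is possible because these components have codimension $i-1$, so none of them lies in $B_{t_i}$.
Since $x$ is ordinary, there is also $s_0\in \Gamma(qL)$ with $s_0(x)\ne 0$.

The functions $f_i=s_i/s_0$ form a system of parameters of $\cO_x$. Let $I$ be the ideal they generate, and let $g_1=1,g_2,\ldots,g_\ell\in \cO_x$
represent a $k$-basis of $\cO_x/I$. By the fact above, the products $g_jf^\alpha$ with $|\alpha|<N$ form a $k$-basis of $\cO_x/I^N$, for every $N\ge 1$.
We count these products in two ways.

Step 2: {\em $\ell\ge p_1\cdots p_d$.} Since $I^N\subseteq \fm^N$, the products span $\cO_x/\fm^N$. Those with $\sum_i p_i\alpha_i\ge N$ are zero there. Hence
$$
\binom{N+d-1}{d}\le \ell\cdot \big|\{\alpha\in \N^d;\ \textstyle\sum_i p_i\alpha_i<N\}\big|.
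$$
As $N\to\infty$, the two sides are asymptotic to $N^d/d!$ and $\ell N^d/(d!\,p_1\cdots p_d)$. This gives the claim.

Step 3: {\em $q^d\vol(L)\ge \ell$.} Let $\cF=\sum_j\cO_X\, g_j$, a coherent subsheaf of the sheaf of rational functions. It contains $\cO_X$,
and $\cF/\cO_X$ is supported on a proper closed subset. For $|\alpha|\le n$, the elements
$$
g_jf^\alpha s_0^n=g_j\,s_0^{n-|\alpha|}s_1^{\alpha_1}\cdots s_d^{\alpha_d}
$$
are linearly independent global sections of $\cF(nqL)$. Applying Lemma~\ref{gr} b) to $\cF/\cO_X$, we get
$$
\ell\binom{n+d}{d}\le h^0(\cF(nqL))\le h^0(nqL)+O(n^{d-1}),
$$
and the claim follows.

Together, Steps 2 and 3 give $\vol(L)\ge \prod_i(p_i/q)>\prod_it_i$. Now let $t_i$ tend to $\epsilon_i$.
\end{proof}


\subsection{The upper bound}

\begin{prop}\label{up}
$h^0(nL)\le |\Z^d\cap n\square(\epsilon_1,\ldots,\epsilon_d)|$ for every $n\ge 1$.
\end{prop}

\begin{proof}
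Step 1: {\em Choice of coordinates.} Give $B_{\epsilon_i}$ its reduced structure, and let $G_i=\gr_\fm\cO_{B_{\epsilon_i},x}$ be the ring of its tangent cone at $x$.
It is a graded quotient of $\gr_\fm\cO_x$, of dimension $r_i=\dim_xB_{\epsilon_i}$~\cite[Theorem 13.9]{Mat}. By Noether normalization, $r_i$ general linear forms are
algebraically independent in $G_i$. By Lemma~\ref{bs} b), $r_i\ge d-i+1$. So for a general choice of local coordinates,
$z_i,\ldots,z_d$ are algebraically independent in $G_i$, for every $i$. These coordinates have the following property:
\begin{equation}\tag{$*$}
\text{if the initial form of $s\in \Gamma(nL)$ lies in $k[z_i,\ldots,z_d]$, then $\ord_x(s)\le n\epsilon_i$.}
\end{equation}
Indeed, if $\ord_x(s)>n\epsilon_i$, then $s$ vanishes on $B_{\epsilon_i}$, so its initial form maps to zero in $G_i$.

Step 2: {\em Leading exponents.} For $0\ne s\in \Gamma(nL)$, let $\nu(s)\in \N^d$ be the lexicographically largest exponent which occurs in the initial
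form of $s$. Thus we first maximize the exponent of $z_1$, then that of $z_2$, and so on. If the monomials are listed by increasing degree, and in decreasing
lexicographic order within each degree, then $z^{\nu(s)}$ is the first one to appear in $s$. By Gaussian elimination, $\Gamma(nL)$ has a basis on which
$\nu$ is injective. It is therefore enough to show that $\alpha=\nu(s)$ satisfies $\alpha_i+\cdots+\alpha_d\le n\epsilon_i$, for every $s$ and $i$.

Step 3: {\em One derivative.} Fix $i$, and write the initial form of $s$ as
$$
P=\sum_{\gamma\in \N^{i-1}}z_1^{\gamma_1}\cdots z_{i-1}^{\gamma_{i-1}}\,P_\gamma(z_i,\ldots,z_d).
$$
Then $\beta=(\alpha_1,\ldots,\alpha_{i-1})$ is the lexicographically largest index with $P_\beta\ne 0$. Any other $\gamma$ with $P_\gamma\ne 0$ has
$\gamma_j<\beta_j$ for some $j$, so the corresponding term is killed by $D^{(\beta,0)}$. Hence
$$
D^{(\beta,0)}P=P_\beta .
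$$
This is a non-zero form in $z_i,\ldots,z_d$, of degree $\alpha_i+\cdots+\alpha_d$. By Lemma~\ref{der}, it is the initial form of a section of $nL$.
By $(*)$, its degree is at most $n\epsilon_i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{fine}]
Let $\square=\square(\epsilon_1,\ldots,\epsilon_d)$. Since $|\Z^d\cap n\square|/n^d$ tends to $\vol(\square)$, Proposition~\ref{up} gives
$\vol(L)\le d!\cdot\vol(\square)$. Moreover $\square\subseteq \prod_i[0,\epsilon_i]$. Together with Proposition~\ref{low}, this proves Theorem~\ref{fine}.
Theorem~\ref{main} is the case where $k=\mathbb C$ and $x$ is very general.
\end{proof}

\begin{rem}
In characteristic $p>0$, a derivative $D^\beta z^\gamma=\binom{\gamma}{\beta}z^{\gamma-\beta}$ may vanish even if $\gamma-\beta\in \N^d$.
This does not affect Step 3 of Proposition~\ref{up}. There, each variable is either removed completely or left untouched, so the only binomial
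coefficient which occurs is $1$.
\end{rem}

\begin{rem}
Neither constant in Theorem~\ref{main} can be improved, as observed in~\cite[Section 3]{AI}. The lower bound is an equality for $(\bP^d,\cO(1))$. The upper bound
is approached by $((\bP^1)^d,\cO(w_1,\ldots,w_d))$ with $w_1\gg\cdots\gg w_d$.
\end{rem}


\end{document}
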